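\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\EP}{\mathcal{EP}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\mathrm{st}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CC}{CC}
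\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Stable Combinations for Arbitrary Orbits]
{Stable Combinations of Special Unipotent Representations for Arbitrary Nilpotent Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every nilpotent orbit in the Langlands dual of a real reductive
group, we construct an integral basis of the stable combinations of
the attached special unipotent representations. The basis is canonical
up to signs. It is indexed by certain orbits of symmetric subgroups on
an enlargement of a special piece. Barbasch and Trapa found a basis when
the orbit and its Spaltenstein dual are both even. We show that their
formula for the rank fails in general, and that the signs cannot be avoided.
\end{abstract}

\maketitle

\section{Introduction}

To a nilpotent orbit $\cO^\vee$ in the dual Lie algebra of a real
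reductive group, Barbasch and Vogan \cite{bv} attach a finite set of
irreducible representations, called special unipotent. By \cite{abv},
this set is a union of packets of the kind predicted by Arthur
\cite{arthur}, and each packet carries a stable virtual character. These
characters usually span only part of the lattice of stable combinations
of special unipotent representations. The problem is to describe the whole lattice.

Barbasch and Trapa \cite{bt} solved it under two hypotheses: $\cO^\vee$
is even, and so is its Spaltenstein dual. Their answer involves the
special piece $\SP(\cO^\vee)$, the part of $\ol{\cO^\vee}$ that remains when
the closures of the smaller special orbits are removed. Each orbit of a
suitable symmetric subgroup on the special piece determines a
micro-packet, and the stable characters of these micro-packets form a basis.

Theorem \ref{t:main} below removes both hypotheses. The first is removed
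by passing to a subgroup of the dual group in which the orbit becomes
even. Removing the second changes the answer. The special piece has to
be enlarged by orbits that carry nontrivial local systems, and a
symmetric subgroup orbit contributes exactly when its local system has a
nonzero invariant section. The new basis elements are signed sums of
micro-packet characters, given by a closed formula except for one
element attached to the orbit $E_8(a_6)$. For symplectic and special
orthogonal groups no new elements occur, so the description of
\cite{bt} holds for every orbit. New elements do occur for
$\mathrm{PSp}(6,\mathbb R)$ and for split $E_8$. In the first of these
examples, no basis at all is permuted by twisting with characters, so a
basis can only be canonical up to signs. As in \cite{bt}, expanding the
basis in irreducible characters requires characteristic cycles, which we
do not compute.

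One consequence concerns complex Lie algebras only. Let $\fg$ be
semisimple, with adjoint group $G$ and Weyl group $W$. Let $\fn$ be the
sum of the positive root spaces, and $\fn^w$ its conjugate by $w\in W$.

\begin{theorem}\label{t:intro}
Let $\cO\subset\fg$ be an even nilpotent orbit, and let $W_P$ be generated
by the simple reflections labeled zero in its weighted Dynkin diagram.
Let $\cO'$ be an orbit in $\SP(\cO)$.
\begin{enumerate}
\item[(a)] There is exactly one double coset in $W_P\bs W/W_P$ whose
longest element $w$ has $\cO'$ dense in $G\cdot(\fn\cap\fn^w)$.
\item[(b)] The sign character of $W_P$ occurs once in the Springer
representation for the trivial local system on $\cO'$. It does not occur
in those for the other local systems on $\cO'$.
\end{enumerate}
\end{theorem}

\noindent
This is \cite[Theorem 1.1]{bt} without the hypothesis on the dual of $\cO$.
Relaxing the evenness hypotheses was proposed there as a problem.

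The framework of this paper, and the idea of counting stable characters
with Springer representations, come from \cite{bt}. We also rely on the
parametrization of orbits in \cite{cnt} and on the left cells of
\cite{bv}. In classical types we index these cells by the primitive
pairs of Barbasch, Ma, Sun and Zhu \cite{bmsz}, who count special
unipotent representations without regard to stability. The new step is
Proposition \ref{p:vanish}, which finds the linear relations satisfied
by characteristic cycles by restricting them to transverse slices.
Our treatment of the slices adapts the method of Kraft and Procesi
\cite{kp2}; for slices inside special pieces see \cite{fjls,jlsy}.
For $p$-adic groups, the analogous sets of representations are
decomposed into packets indexed by special pieces in \cite{go,co}.

Section \ref{s:statement} states the main theorem and gives three
examples. Section \ref{s:rank} computes the rank of the lattice, and
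Section \ref{s:basis} constructs the basis.

\section{Statement and Examples of the Main Results}
\label{s:statement}

Let $G$ be a complex connected reductive group. Fix an extended group
$G^\Gamma$, hence an inner class of real forms, and let
${}^LG\supset G^\vee$ be the $L$-group \cite[Chapter 1]{abv}. Let
$\cO^\vee\subset\fg^\vee$ be any nilpotent orbit. Choose an
$\mathfrak{sl}_2$-triple $(e^\vee,h^\vee,f^\vee)$ for it and put
$\lambda=\frac12h^\vee$. Let $\Pi^\lambda$ be the set of classes of
irreducible representations of strong real forms with infinitesimal
character $\lambda$. The special unipotent representations
$\Pi(\cO^\vee)\subset\Pi^\lambda$ are those whose annihilator is a maximal
ideal. We write $\Z_\st\Pi(\cO^\vee)\subset\Z_\st\Pi^\lambda$ for the
lattices of stable integral combinations. As in \cite{abv}, formal sums
are allowed when there are infinitely many strong real forms.

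Let $H$ be the identity component of the centralizer of
$\exp(2\pi i\lambda)$ in $G^\vee$. Its Lie algebra $\fh$ is the sum of the
even eigenspaces of $\mathrm{ad}\,h^\vee$. Therefore
\[
\cO:=H\cdot e^\vee
\]
is an even nilpotent orbit in $\fh$. If $\cO^\vee$ is even, then $H=G^\vee$
and $\cO=\cO^\vee$. Let $P\subset H$ be the parabolic subgroup given by the
nonnegative eigenspaces, and let $W_P\subset W$ be the Weyl groups of
$P$ and $H$. Put $Y=H/P$ and $d=\dim Y$. The moment map
$\mu:T^*Y\to\ol\cO$ is proper and birational.

Let $y_1,\dots,y_k$ represent the $H$-conjugacy classes in
\[
\mathcal I=\{y\in{}^LG-G^\vee\mid y^2=\exp(2\pi i\lambda)\}.
\]
Each $y_i$ acts on $H$ by an involution. Let $K_i\subset H$ be its fixed
group and $\fs_i\subset\fh$ its $(-1)$-eigenspace. The geometric
parameter space of \cite[Chapter 6]{abv} is
\[
G^\vee\times_P\mathcal I=G^\vee\times_H(\mathcal I\times Y)
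=\coprod_i G^\vee\times_{K_i}Y .
\]
Let $\wt K_i$ be the preimage of $K_i$ in the algebraic universal cover of
$G^\vee$. For a $K_i$-orbit $Q$ on $Y$, let $T_Q$ be the closure of its
conormal bundle, and let $m_Q$ be the multiplicity of $T_Q$ in the
characteristic cycle $\CC$. We use three results of \cite{abv}, which
are also the starting point of \cite{bt}.
\begin{enumerate}
\item[(i)] Virtual representations with infinitesimal character $\lambda$
are the integral functionals on the Grothendieck groups of
$\wt K_i$-equivariant perverse sheaves on $Y$. Irreducible
representations and simple sheaves are dual bases up to signs
\cite[Corollary 1.26]{abv}.
\item[(ii)] The stable virtual representations are the functionals that
factor through $\CC$ \cite[Chapters 18 and 19]{abv}. So
$\Z_\st\Pi^\lambda$ has a basis of elements $\pi(Q)$ corresponding to the
$m_Q$. The constituents of $\pi(Q)$ form the micro-packet of $Q$.
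\item[(iii)] Call a simple sheaf \emph{large} if the image under $\mu$ of
its characteristic variety meets $\cO$, and \emph{small} otherwise.
Then $\Pi(\cO^\vee)$ corresponds to the large sheaves
\cite[Theorems 27.10 and 27.12, Corollary 27.13]{abv}.
\end{enumerate}

For $e\in\ol\cO$, let $A(e)$ be the component group of the centralizer of
$e$ in the adjoint group of $H$. Let $\Irr(e)$ be the set of irreducible
components of $\mu^{-1}(e)$ of dimension $d_e=d-\frac12\dim H\cdot e$, the
largest dimension possible. Let $(K,\fs)$ be one of the $(K_i,\fs_i)$. For
$e\in\ol\cO\cap\fs$, let $A_K(e)\subset A(e)$ be the image of the
centralizer of $e$ in $K$. Each $C\in\Irr(e)$ determines an orbit $Q(C)$
with $T_{Q(C)}=\ol{K\cdot C}$. By \cite[Section 2]{cnt} this gives a bijection
\begin{equation}\label{e:param}
\coprod_{e\in K\bs(\ol\cO\cap\fs)}A_K(e)\bs\Irr(e)\ \longrightarrow\ K\bs Y .
\end{equation}
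We say that $Q(C)$ \emph{lies over} $K\cdot e$.

Write $\sigma\mapsto(\cO_\sigma,\rho_\sigma)$ for the Springer
correspondence of $W$, normalized so that $\sgn$ goes to the zero orbit.
Put $n_\sigma=\dim\Hom_{W_P}(\sgn,\sigma)$. By \cite{bm}, as
representations of $A(e)$,
\begin{equation}\label{e:bm}
\Q[\Irr(e)]\simeq\bigoplus_{\sigma\,:\,e\in\cO_\sigma}\rho_\sigma^{\oplus n_\sigma}.
\end{equation}
The orbit $\cO$ is special, so it determines one of Lusztig's families of
representations of $W$. Let $\cC$ be the set of $\sigma$ in this family
with $n_\sigma>0$. We define the \emph{extended special piece} to be
\[
\EP(\cO)=\bigcup_{\sigma\in\cC}\cO_\sigma .
\]
It is the product of the corresponding sets for the simple factors of
$\fh$, and the next proposition lists it explicitly.

\begin{prop}\label{p:list}
For $\sigma\in\cC$ we have $n_\sigma=1$, and the orbits $\cO_\sigma$ are
distinct. Thus each $e\in\EP(\cO)$ determines one irreducible
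representation $\rho_e$ of $A(e)$. The set $\EP(\cO)$ contains $\SP(\cO)$,
and $\rho_e$ is trivial exactly on $\SP(\cO)$. For simple $\fh$, we have
$\EP(\cO)=\SP(\cO)$ outside the following cases.

\textup{(a)} $\fh$ is orthogonal and the Jordan type $p=(p_1\ge\dots\ge p_r)$ of $\cO$
has odd parts, or $\fh$ is symplectic and $p$ has even parts. In type $C$,
append a zero if necessary to make $r$ odd. Let $I$ be the set of $i<r$
with $p_i>p_{i+1}$, where $i$ is odd in type $B$ and even in types $C$
and $D$. For $x\subset I$, form a partition $p(x)$ by the substitutions
\[
(p_i,p_{i+1})\longmapsto
\begin{cases}
(p_i-1,\ p_{i+1}+1)&\text{if }p_i-p_{i+1}=2,\\
(p_i-2,\ p_{i+1}+2)&\text{if }p_i-p_{i+1}\ge4,
\end{cases}
\qquad i\in x .
\]
Then $\EP(\cO)$ is the union of the orbits $\cO_x$ of type $p(x)$. The orbit
$\cO_x$ lies in $\SP(\cO)$ if and only if no substitution of the second
kind is used.

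\textup{(b)} $\cO$ appears in the following table. Then $\SP(\cO)=\cO$, and
$\EP(\cO)$ consists of $\cO$ and the orbits $\cO_\sigma$ listed for it.
\[
\begin{array}{c|c|c|c|c|c|c}
\fh&\cO&\sigma&\cO_\sigma&\mathrm{codim}&A(e)&\rho_e\\ \hline
F_4&F_4(a_1)&\phi_{2,4}&F_4(a_2)&2&S_2&\sgn\\
E_7&A_4&\phi_{84,15}&A_3+A_2&2&S_2&\sgn\\
E_7&E_6(a_1)&\phi_{15,7}&E_7(a_4)&2&S_2&\sgn\\
E_8&A_4&\phi_{972,32}&A_3+A_2&2&S_2&\sgn\\
E_8&E_6(a_1)&\phi_{700,16}&E_7(a_4)&2&S_2&\sgn\\
E_8&E_8(a_4)&\phi_{50,8}&E_8(b_4)&2&S_2&\sgn\\
E_8&E_8(a_6)&\phi_{1050,10}&D_7(a_1)&2&S_2&\sgn\\
E_8&E_8(a_6)&\phi_{175,12}&E_8(b_6)&4&S_3&[2,1]
\end{array}
\]
Here the codimension is taken in $\ol\cO$, and the primes on $\phi_{2,4}$ are omitted.
\end{prop}

Call an orbit $K\cdot e\subset\EP(\cO)\cap\fs$ \emph{relevant} if $\rho_e$
has a nonzero vector fixed by $A_K(e)$. Every orbit in $\SP(\cO)\cap\fs$ is
relevant.

The representation $\rho_e$ is one-dimensional unless the last line of the
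table occurs in some simple factor. When it is one-dimensional,
\eqref{e:bm} shows that there is a nonzero function
\[
\eps:\Irr(e)\longrightarrow\{0,1,-1\},
\]
unique up to sign, that transforms by $\rho_e$. It is supported on a single
$A(e)$-orbit. If $K\cdot e$ is relevant, then $\eps$ is
$A_K(e)$-invariant, and we set
\begin{equation}\label{e:def}
\pi(K\cdot e)=\sum_{C\in A_K(e)\bs\Irr(e)}\eps(C)\,\pi(Q(C)).
\end{equation}
For relevant orbits with $\dim\rho_e>1$, the element $\pi(K\cdot e)$ is
defined at the end of Section \ref{s:basis}, again uniquely up to sign.

\begin{theorem}\label{t:main}
Let $G$ be any connected reductive group with any inner class of real
forms, and let $\cO^\vee$ be any nilpotent orbit in $\fg^\vee$. Then
\begin{equation}\label{e:rank}
\rank\Z_\st\Pi(\cO^\vee)=\sum_i\#\{\text{relevant $K_i$-orbits on }\EP(\cO)\cap\fs_i\},
\end{equation}
and the elements $\pi(K_i\cdot e)$ attached to the relevant orbits form a
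$\Z$-basis of $\Z_\st\Pi(\cO^\vee)$.

For $e\in\SP(\cO)$, the sum \eqref{e:def} is a single term $\pi(Q)$.
Conversely, the micro-packet of $Q$ is contained in $\Pi(\cO^\vee)$ only if
$Q$ lies over an orbit in $\SP(\cO)$.
\end{theorem}

If $\cO^\vee$ and its dual are even, then $\EP(\cO)=\SP(\cO^\vee)$ by
\cite[Proposition 3.3]{bt}, and we recover \cite[Theorem 2.1]{bt} with
the same basis. The examples below use the description of nilpotent
orbits and their centralizers by signed tableaux \cite[Chapter 9]{cm}.

\begin{example}\label{ex:classical}
Let $G$ be $\mathrm{Sp}_{2n}$ or $\mathrm{SO}_n$, with any inner class and any
$\cO^\vee$. Then $H$ is a product of two classical groups, acting on the
Jordan blocks of $e^\vee$ of odd and of even size. Only one of them has
the parity required in Proposition \ref{p:list}(a). On that factor
$y_i^2=1$ in the orthogonal case and $y_i^2=-1$ in the symplectic case.
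So the corresponding factor of $K_i$ is
$\mathrm S(\mathrm O_a\times\mathrm O_b)$ or $\mathrm{GL}_a$.

In both cases, each orthogonal factor $\mathrm O_m$ of the reductive
centralizer of a nilpotent element meets the fixed points of the
involution in a group $\mathrm O_{m'}\times\mathrm O_{m''}$. Hence
$A_K(e)=A(e)$ on this factor, and the relevant orbits are exactly those in
$\SP(\cO)$. For instance, if $G=\mathrm{Sp}_{2n}$ and $\cO^\vee$ is even,
counting signed tableaux gives
\[
\rank\Z_\st\Pi(\cO^\vee)=\frac12\sum_x\ \prod_{k\text{ odd}}
\bigl(1+\#\{j\mid p(x)_j=k\}\bigr),
\]
where $x$ runs over the subsets of $\{i\in I\mid p_i-p_{i+1}=2\}$. For
$p=(3,1,1)$ this is $3+1$, as in \cite{bt}.
\end{example}

\begin{example}\label{ex:psp}
Let $G=\mathrm{PSp}_6$ and $G^\vee=\mathrm{Spin}_7$, and let $\cO^\vee$ have
type $(5,1,1)$. Then $\SP(\cO)=\cO$, while $\EP(\cO)$ also contains the
orbit $(3,3,1)$, with $\rho_e=\sgn$. Here $\lambda=(2,1,0)$ and
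$\exp(2\pi i\lambda)=-1$. The groups $K_i$ are connected, with images
$\mathrm{SO}_6$ and $\mathrm{SO}_5\times\mathrm{SO}_2$ in $\mathrm{SO}_7$. The
first has no orbits on $\EP(\cO)$. For the second, the tableaux are
\[
\begin{matrix}+&-&+&-&+\\+\\+\end{matrix}
\qquad\text{and}\qquad
\begin{matrix}+&-&+\\+&-&+\\+\end{matrix}\ .
\]
The left tableau gives two $K$-orbits, which are interchanged by
$\mathrm S(\mathrm O_5\times\mathrm O_2)$. The right one gives a single orbit.
Its reductive centralizer in $\mathrm{SO}_7$ is $\mathrm O_2$, which meets
$\mathrm{SO}_5\times\mathrm{SO}_2$ in $\mathrm{SO}_2$. So this orbit is relevant.
The rank is therefore $3$, whereas the special piece accounts for $2$.

Multiplying $y\in\mathcal I$ by the central element $-1$ is an
automorphism of the parameter space. It corresponds to twisting by the
nontrivial character of $\mathrm{PSp}(6,\mathbb R)$. On $K$-orbits it acts
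through the nonidentity component of
$\mathrm S(\mathrm O_5\times\mathrm O_2)$. It therefore interchanges the first
two basis elements. It negates the third, because a reflection in
$\mathrm O_2$ negates $\eps$. Its trace on $\Z_\st\Pi(\cO^\vee)$ is $-1$, so it
permutes no basis, even over $\Q$.
\end{example}

\begin{example}\label{ex:e8}
Let $G$ be of type $E_8$ and $\cO^\vee=E_8(a_6)$. The proof of Lemma
\ref{l:e8} shows that, taken over all $K_i$, the symmetric subgroup orbits
in an even orbit correspond to the classes of $u$ with $u^2=1$ in its
reductive centralizer. For $E_8(a_6)$ this centralizer is $S_3$, which
gives two Arthur packets. The orbit $D_7(a_1)$ contributes nothing, and
$E_8(b_6)$ contributes one relevant orbit. The rank is $3$, although
$\SP(\cO^\vee)=\cO^\vee$.
\end{example}

\section{Proof of Equality in \eqref{e:rank}}
\label{s:rank}

From now on $H$ may be any connected reductive group with an involution
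$\theta$ and an even orbit $\cO$. We let $K$ be an open subgroup of $H^\theta$,
and $\wt K$ a finite or profinite central cover of $K$. Put
$M=\bigoplus_Q\Z[T_Q]$. The map $\CC$ is onto $M$, since the intersection
cohomology sheaves of the orbits give a unitriangular matrix. Let
$\cL\subset M^*$ be the lattice of functionals that vanish on the
characteristic cycles of all small sheaves. By (i)--(iii),
$\Z_\st\Pi(\cO^\vee)$ is the direct sum of the lattices $\cL$ for the
groups $K_i$. We identify $\pi(Q)$ with $m_Q$.

By \cite{bm}, the sheaf $\cA=\mu_*\Q[2d]$ is perverse and
\[
\cA=\bigoplus_\sigma\cA_\sigma,\qquad
\cA_\sigma\simeq\IC(\cO_\sigma,\rho_\sigma)^{\oplus n_\sigma}.
\]
The variety $\mu^{-1}(\fs)=\bigcup_QT_Q$ has pure dimension $d$. Its top
Borel--Moore homology is $H^0(\fs,\iota^!\cA)$, where $\iota$ denotes the
inclusion, and $M_\Q$ is the space of $K$-invariants in it. Hence
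$M_\Q=\bigoplus_\sigma M_\sigma$. For $c\in M_\Q$ and $e\in\ol\cO\cap\fs$,
define a function on $\Irr(e)$ by $c_e(C)=m_{Q(C)}(c)$.

We shall study $c_e$ on a slice. Choose an $\mathfrak{sl}_2$-triple
$(e,h,f)$ with $\theta h=h$ and $f\in\fs$, and put $\Sigma=e+\fh^f$. The
action maps $H\times\Sigma\to\fh$ and $K\times(\Sigma\cap\fs)\to\fs$ are
smooth. The first shows that $\mu^{-1}(\Sigma)$ is smooth of dimension
$2d_e$. It also shows that $\cA$ restricts, after a shift, to the perverse sheaf
\[
\cA^\Sigma=\mu_*\Q_{\mu^{-1}(\Sigma)}[2d_e]=\bigoplus_\sigma\cA^\Sigma_\sigma .
\]
Smooth pullback along the second gives a cycle
\begin{equation}\label{e:restrict}
c|_\Sigma\in H^0(\Sigma\cap\fs,\iota^!\cA^\Sigma)
=H^{BM}_{2d_e}\bigl(\mu^{-1}(\Sigma\cap\fs)\bigr).
\end{equation}
The coefficient of $C\in\Irr(e)$ in $c|_\Sigma$ is $c_e(C)$. Restriction
respects the decompositions by $\sigma$, because the summands $\cA_\sigma$
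are $H$-equivariant.

The following is a form of a theorem of Rossmann \cite{ro}; compare
\cite[Section 2]{cnt}.

\begin{prop}\label{p:lead}
Cycles in $M_\sigma$ lie over $\ol{\cO_\sigma}$. The map $c\mapsto(c_e)$ is
an isomorphism
\[
M_\sigma\longrightarrow\bigoplus_{e\in K\bs(\cO_\sigma\cap\fs)}
\bigl(\Q[\Irr(e)]_{\rho_\sigma}\bigr)^{A_K(e)},
\]
where the subscript denotes an isotypic component.
\end{prop}

\begin{proof}
Let $0\ne c\in M_\sigma$, and let $K\cdot e$ be maximal in the closure order
among the orbits with $c_e\neq0$. Then $c|_\Sigma$ is the image of $c_e$
under the injection
$H_{2d_e}(\mu^{-1}(e))\to H^{BM}_{2d_e}(\mu^{-1}(\Sigma\cap\fs))$. This
injection respects the decompositions. So $e\in\cO_\sigma$, and $c_e$ is
$\rho_\sigma$-isotypic. All $K$-orbits in $\cO_\sigma\cap\fs$ have the same
dimension, so the map is well defined and injective. By \eqref{e:param}
and \eqref{e:bm}, the dimensions of the targets add up to $\dim M_\Q$.
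Hence every one of these maps is surjective.
\end{proof}

Next we locate the small sheaves. Let $X$ be the flag variety of $H$, and
let $R$ be the rational Grothendieck group of $\wt K$-equivariant perverse
sheaves on $X$. By localization, $R$ is also the Grothendieck group of
Harish-Chandra modules for $(\fh,\wt K)$ with trivial infinitesimal
character. So $W$ acts on it by coherent continuation. For a simple
object $S$, let $\AV(S)$ be the associated variety of its annihilator. It
is the closure of a special orbit \cite{bv12}, and it equals the
$H$-saturation of the moment map image of the characteristic variety
\cite{bb}. Write $\cO[\sigma]$ for the special orbit attached to the
family of $\sigma$.

\begin{prop}\label{p:cells}
Let $Z$ be a closed union of nilpotent orbits. Let $z\in\Q[W]$ be the
central idempotent for $\{\sigma\mid\cO[\sigma]\subset Z\}$. Then the span
$R_Z$ of the simple objects with $\AV(S)\subset Z$ equals $zR$.
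\end{prop}

This is probably familiar to experts. We give a proof because the
corresponding counting formula in \cite[Theorem 2.1]{bmsz} is stated only
as an inequality in types $E$ and $F$.

\begin{proof}
Let $U_0$ be the quotient of $U(\fh)$ at the trivial infinitesimal
character. Consider the Harish-Chandra bimodules that are right
$U_0$-modules and have generalized trivial infinitesimal character on the
left. By \cite{bg}, this category has enough projectives and has
Grothendieck group $\Z[W]$. The class of a bimodule $B$ acts on $R$ by
$\sum_j(-1)^j\mathrm{Tor}_j^{U_0}(B,\,\cdot\,)$. For projective $F$, the
number $\dim\Hom(F,B)$ is the inner product of $[F]$ and $[B]$ in which
$W$ is orthonormal. By the theory of two-sided cells \cite{bv12}, the
simple bimodules whose annihilators have associated variety in $Z$ span
$z\Q[W]$.

If $B$ is one of these, its left annihilator kills every
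$\mathrm{Tor}_j(B,S)$. Hence $zR\subset R_Z$.

The projective covers $F$ of the remaining simple bimodules span the
orthogonal complement $(1-z)\Q[W]$. Let $S\in R_Z$ be simple, with
annihilator $J$. The only simple quotient of $F$ is not killed by $J$, so
$F/FJ=0$. Therefore $F\otimes_{U_0}S=0$. This shows that $(1-z)R_Z=0$.
\end{proof}

\begin{prop}\label{p:small}
The characteristic cycles of the small sheaves on $Y$ span
$\bigoplus_{\sigma\notin\cC}M_\sigma$. Consequently $\cL$ is the annihilator
of this space in $M^*$, and
\begin{equation}\label{e:prerank}
\rank\cL=\sum_{e\in K\bs(\EP(\cO)\cap\fs)}\dim\rho_e^{A_K(e)} .
\end{equation}
\end{prop}

\begin{proof}
Let $M^X$ be the analogue of $M_\Q$ for $X$. The Springer action of $W$ on
$M^X$ has the $M^X_\sigma$ as its isotypic components
\cite[Chapters 3 and 8]{cg}, and $\CC:R\to M^X$ is $W$-equivariant
\cite{tan}. Pullback from $Y$ to $X$ commutes with $\CC$ and embeds $M_\Q$
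in $M^X$. On cycles it is induced by the correspondence
$T^*Y\leftarrow X\times_YT^*Y\to T^*X$, that is, by a morphism from $\cA$ to
the Springer sheaf. So it sends $M_\sigma$ into $M^X_\sigma$.

The simple sheaves pulled back from $Y$ are those whose $\tau$-invariant
contains the simple roots of $W_P$. They span the subspace $R^Y$ on which
$W_P$ acts by $\sgn$. This subspace is stable under central idempotents
and lies in $R_{\ol\cO}$. By Proposition \ref{p:cells}, $M_\sigma\ne0$
therefore forces $\cO[\sigma]\subset\ol\cO$. Now take $Z=\ol\cO-\cO$. The small
sheaves span $R^Y\cap R_Z=zR^Y$. Their cycles thus span the sum of the
$M_\sigma$ with $\cO[\sigma]\neq\cO$, which is the first assertion. Formula
\eqref{e:prerank} follows from Proposition \ref{p:lead} and Proposition
\ref{p:list}, whose proof below is independent of this one.
\end{proof}

\noindent{\bf Proof of Proposition \ref{p:list}.}
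We may assume that $\fh$ is simple. Let $\bar A$ be Lusztig's canonical
quotient for $\cO$. The family of $\cO$ is labeled by pairs $(g,\xi)$, where
$g\in\bar A$ and $\xi$ is an irreducible representation of its centralizer
\cite{lu:book}. We use two known results.

First, $\cC$ is the set of constituents of the left cell containing the
longest element of $W_P$. It consists of the representations labeled
$(g,1)$, one for each conjugacy class in $\bar A$, and each has
$n_\sigma=1$ \cite[Section 5]{bv}. Second, the Springer representation of
$(\cO',1)$ lies in the family of $\cO$ if and only if $\cO'\subset\SP(\cO)$,
and its label then has the form $(g,1)$ \cite[Theorems 0.2 and 0.4]{lu:notes}.
It remains to identify the orbits $\cO_\sigma$ and see that they are distinct.

If $\bar A=1$ there is nothing to prove. This covers type $A$ and the even
classical orbits not listed in (a).

Let $\fh$ be exceptional. If $\SP(\cO)\ne\cO$, the special piece has as many
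orbits as $\bar A$ has conjugacy classes \cite[Section 6]{lu:notes}; see
also \cite[Section 1.3]{jlsy}. These orbits then account for all of $\cC$.
By the tables in \cite[Sections 13.1--13.4]{carter}, the even orbits with
$\bar A\ne1$ and $\SP(\cO)=\cO$ are the seven in (b). The same tables show that
the listed $\sigma$ are the members of their families not attached to
$\cO$ itself. Since $\mu$ is birational, the special representation is the
only member of $\cC$ attached to $\cO$. Counting classes in $\bar A$, which
is $S_3$ for $E_8(a_6)$ and $S_2$ otherwise, shows that every listed
$\sigma$ belongs to $\cC$.

In case (a), put $\delta=-1,0,1$ in types $B,C,D$ respectively. For
$x\subset I$, let $q$ be the sequence obtained from $p$ by interchanging
$p_i$ and $p_{i+1}$ for each $i\in x$. Let $\sigma_x$ have the bipartition
\[
\alpha_j=(q_{2j-1}+\delta)/2,\qquad\beta_j=(q_{2j}-\delta)/2 .
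\]
Then $\sigma_\emptyset$ is the Springer representation of $(\cO,1)$. The
Lusztig symbol of $\sigma_x$ is obtained by adding to each
$\lfloor q_j/2\rfloor$ a shift depending only on $j$. This shift is the
same at $i$ and $i+1$ for $i\in I$. So all the $\sigma_x$ lie in one family.

The group $W_P$ is a product $W'\times\prod_tS_{c_t}$. Here $t\ge2$ has the
parity of the parts of $p$, and $c_t=\#\{j\mid p_j\ge t\}$. The factor $W'$
is the Weyl group of $\mathfrak{so}_r$ in types $B$ and $D$, and is trivial in
type $C$. Replacing each $q_j$ by $\min(q_j,t)$ gives a chain of
bipartitions from the sign representation of $W'$ to $(\alpha,\beta)$.
Step $t$ adds $c_t$ boxes, no two in the same row. By the Pieri rule,
$n_{\sigma_x}>0$, so $\sigma_x\in\cC$.

The symbol describing the Springer correspondence
\cite[Sections 12 and 13]{lu:ic} has entries
$z_j=\lfloor q_j/2\rfloor+r-j$. The orbit depends only on the multiset of
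entries, and the local system is trivial exactly when the $z_j$ weakly
decrease. Let $i\in x$. If $p_i-p_{i+1}=2$, then $z_i=z_{i+1}$, and these
are the entries for two equal parts $p_i-1$. If $p_i-p_{i+1}\ge4$, then
$z_i<z_{i+1}$, and after reordering these are the entries for the parts
$p_i-2$ and $p_{i+1}+2$. Hence $\cO_{\sigma_x}=\cO_x$, with trivial local
system exactly in the stated cases. These orbits are distinct. Since
$|\bar A|=2^{|I|}$ \cite[Section 5]{so}, the $\sigma_x$ exhaust $\cC$.
\qed

\begin{cor}\label{c:point}
If $n_\sigma>0$ and $\cO_\sigma\subset\SP(\cO)$, then $\sigma\in\cC$. In
particular, $\Irr(e)$ has exactly one element for $e\in\SP(\cO)$.
\end{cor}

\begin{proof}
Apply Propositions \ref{p:lead} and \ref{p:small} to $H\times H$ and
$\cO\times\cO$, with $\theta$ interchanging the factors. Since $\rho_\sigma$
is self-dual, some cycle in $M_{\sigma\boxtimes\sigma}$ has a nonzero
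coefficient over $\cO_\sigma\times\cO_\sigma$. If $\sigma\notin\cC$, this cycle
is a combination of cycles of small sheaves. Then
$\cO_\sigma\times\cO_\sigma$ lies in the closure of a special orbit smaller
than $\cO\times\cO$, so $\cO_\sigma\not\subset\SP(\cO)$. The second assertion
follows from \eqref{e:bm} and Proposition \ref{p:list}.
\end{proof}

By Proposition \ref{p:small}, $\cL$ does not change if we replace $H$ by
its adjoint group and $K$ by its image. We do so from now on.

\begin{lemma}\label{l:e8}
Suppose $\cO$ meets $\fs$. Then $(H,K,\cO)$ is a product of $\theta$-stable
factors. In one of them $\cO$ has no component $E_8(a_6)$. In each of the
others all components of $\cO$ are $E_8(a_6)$, and one of the following holds.
\begin{enumerate}
\item[(R)] $H=E_8$. There is no relevant orbit in $D_7(a_1)$, and at most
one in $E_8(b_6)$.
\item[(C)] $H=E_8\times E_8$, and $\theta$ interchanges the factors. There
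are three relevant orbits, one for each orbit in $\EP(E_8(a_6))$.
\end{enumerate}
In all cases $\dim\rho_e^{A_K(e)}\le1$ for $e\in\EP(\cO)\cap\fs$.
\end{lemma}

\begin{proof}
Since $\cO$ meets $\fs$, it is $\theta$-stable. So $\theta$ permutes the simple
factors in which $\cO$ has component $E_8(a_6)$. The fixed groups in (R)
and (C) are connected, so they split off from $K$ as direct factors. On
the remaining factor $\rho_e$ is one-dimensional. In case (C), the group
$A_K(e)$ is the diagonal and $\rho_e$ has the form $\rho\boxtimes\rho$, so
the invariants form a line.

In case (R), write $\theta=\mathrm{Ad}(y)$ with $y^2=1$. Let $e\in\fs$ be
even, with triple $(e,h,f)$ as above, and let $Z_e$ be the centralizer of
the triple. Then $u=y\exp(-\pi ih/2)$ lies in $Z_e$, satisfies $u^2=1$, and
has centralizer $K\cap Z_e$ in $Z_e$. The $Z_e$-class of $u$ determines the
pair $(y,e)$ up to conjugacy. So for fixed $y$ it determines $K\cdot e$.

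The orbits $D_7(a_1)$ and $E_8(b_6)$ are even \cite[Section 13.1]{carter}.
For $D_7(a_1)$, the group $Z_e$ has two components and
$Z_e^\circ\simeq\mathbb C^\times$. Either $u\notin Z_e^\circ$, or $u=\pm1$ is
central. In both cases $A_K(e)=A(e)$, so the orbit is not relevant. For
$E_8(b_6)$ we have $Z_e=S_3$. If $u=1$, then $\rho_e$ has no invariants. If
$u$ is a transposition, the invariants form a line.
\end{proof}

\noindent{\bf Proof of equality in \eqref{e:rank}.}
If $\cO$ misses $\fs$, every simple sheaf is small. Then $\cL=0$, and
\eqref{e:prerank} shows that there are no relevant orbits. Otherwise, by
Lemma \ref{l:e8}, a term of \eqref{e:prerank} is $1$ for a relevant orbit
and $0$ for any other. Summing over the $K_i$ gives \eqref{e:rank}.
\qed

\section{Proof of Theorem \ref{t:main}}
\label{s:basis}

The main task is to prove that the sums \eqref{e:def} lie in $\cL$.
Proposition \ref{p:lead} controls the coefficients of a cycle in
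$M_\sigma$ over $\cO_\sigma$, but we also need its coefficients over smaller
orbits. These are governed by a product structure on the slice.

Fix $e\in\EP(\cO)$ with $\rho_e$ one-dimensional, and a slice $\Sigma$ at $e$.
Put $S=\Sigma\cap\ol\cO$ and $\wt S=\mu^{-1}(\Sigma)$. Orthogonal complements
in permutation representations are taken with respect to the standard basis.

\begin{prop}\label{p:slice}
The group $A(e)$ acts on $\Irr(e)$ through an abelian quotient. The map
$\wt S\to S$ is a product of maps $\mu_j:\wt S_j\to S_j$ with the following
properties. Write $e=(e_j)$, $F_j=\mu_j^{-1}(e_j)$ and
$\cA_j=\mu_{j*}\Q[\dim\wt S_j]$.
\begin{enumerate}
\item[(1)] $\Irr(e)$ is the product of the sets of top-dimensional
components of the $F_j$, and $\eps$ is a product of functions $\eps_j$ on them.
\item[(2)] Let $\cA_j^+\subset\cA_j$ be the skyscraper subsheaf at $e_j$
with stalk $\eps_j^\perp\subset H_{\mathrm{top}}(F_j)$. Then
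\[
\bigoplus_{\sigma\notin\cC}\cA_\sigma^\Sigma
=\sum_j\ \cA_j^+\boxtimes\Bigl(\mathop{\boxtimes}_{l\ne j}\cA_l\Bigr).
\]
\end{enumerate}
\end{prop}

\begin{proof}
The statement passes to products of Lie algebras, so we assume $\fh$ simple.

If $e\in\SP(\cO)$, we use a single factor. The special piece is open in
$\ol\cO$, so it contains $S$. By Corollary \ref{c:point}, $\Irr(e)$ is a
point and both sides of (2) vanish.

If $e$ lies in an orbit of codimension two from the table, we again use a
single factor. Here $A(e)=S_2$ and $S-\{e\}\subset\cO$. The summands with
$\sigma\notin\cC$ are therefore skyscrapers at $e$. Their stalks make up the
isotypic components of $\Q[\Irr(e)]$ other than $\Q\eps$, and this proves (2).

There remains case (a) of Proposition \ref{p:list}, with $e\in\cO_x$. We
proceed in three steps.

\smallskip
\emph{Step 1: the slice is a product of surfaces.}
Decompose the standard representation orthogonally under the triple as
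$V=V_0\oplus\bigoplus_{i\in x}V_i$. Here $e$ has Jordan type
$(p(x)_i,p(x)_{i+1})$ on $V_i$, and has the unchanged parts of $p$ on $V_0$.
Write $e=e_0+\sum e_i$. In the isometry algebra of $V_i$, let $S_i$ be the
slice at $e_i$ to the closure of the orbit of type $(p_i,p_{i+1})$. We claim that
\begin{equation}\label{e:product}
S=\{e_0\}\times\prod_{i\in x}S_i .
\end{equation}

Consider first the corresponding slices in $\mathfrak{gl}(V)$ and the
$\mathfrak{gl}(V_i)$. The right side is a closed subvariety of the left. The
centralizer in $\mathfrak{gl}(V)$ of an element of type $p$ has dimension
$\sum_j(2j-1)p_j$. So both sides have dimension twice the number of boxes
moved. The left side is normal \cite{kp1} and connected, hence
irreducible, and the two sides are equal. Now $\ol\cO$ is the intersection
of $\fh$ with the orbit closure in $\mathfrak{gl}(V)$. Intersecting with
$\fh$ gives \eqref{e:product}.

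Write $p_i-p_{i+1}=2m_i$. After removing $p_{i+1}$ columns, the
degeneration defining $S_i$ becomes the one from the regular to the
subregular orbit of $\mathfrak{sp}_{2m_i}$. By
\cite[Theorem 2 and Table I]{kp2}, $S_i$ is a Kleinian surface of type
$A_1$ if $m_i=1$, and of type $D_{m_i+1}$ if $m_i\ge2$, where $D_3=A_3$. The
points of $S$ whose $i$th coordinate equals $e_i$ exactly for $i\in x'$
form the stratum $S\cap\cO_{x'}$, for each $x'\subset x$.

\smallskip
\emph{Step 2: the resolution is a product.}
A point of $T^*Y$ is a pair consisting of a self-dual filtration
$V^{\ge k}$, with the dimensions of the Jacobson--Morozov filtration for
$p$, and an element $v\in\fh$ with $vV^{\ge k}\subset V^{\ge k+2}$. The same
construction for $V_i$ and $(p_i,p_{i+1})$ gives a resolution
$\mu_i:\wt S_i\to S_i$. The surface $\wt S_i$ is symplectic, so this is the
minimal resolution.

Give $V_0$ the Jacobson--Morozov filtration of $e_0$. Taking direct sums of
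filtrations defines a closed embedding $\prod\wt S_i\to\wt S$ over $S$. Its
image contains $\mu^{-1}(S\cap\cO)$, because $\mu$ is bijective over $\cO$.
That set is dense in $\wt S$, because $H\times\wt S\to T^*Y$ is smooth. So
the embedding is an isomorphism.

We have $\cA_i=\IC(S_i)\oplus\bigl(H_2(F_i)\otimes\Q_{e_i}\bigr)$. Thus the
summand of $\cA^\Sigma$ attached to the stratum $S\cap\cO_{x'}$ is
\begin{equation}\label{e:summand}
\Bigl(\bigotimes_{i\in x'}H_2(F_i)\Bigr)\otimes
\Bigl(\mathop{\boxtimes}_{i\in x-x'}\IC(S_i)\Bigr).
\end{equation}
For $e'$ in this stratum, the first factor is $\Q[\Irr(e')]$. The
decomposition of \eqref{e:summand} into the $\cA^\Sigma_\sigma$ is the
isotypic decomposition of this factor under $A(e')$.

\smallskip
\emph{Step 3: the isotypic components.}
The centralizer of $e_i$ in the isometry group of $V_i$ acts on the dual
graph of $F_i$ through a group $A_i$. This is an elementary abelian
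$2$-group of automorphisms of a Dynkin diagram, so it has order at most two.

The component group of the centralizer of $e'$ in the isometry group of
$V$ is generated by elements that act by $-1$ on one Jordan block and
trivially on the others. The blocks can be chosen inside the summands of
$V$. Hence $A(e')$ acts on $\Irr(e')$ through $\prod_{i\in x'}A_i$. In
particular it acts through an abelian group.

If $m_i\geq2$, let $H_i^+$ be the space of $A_i$-invariants in $H_2(F_i)$,
and let $H_i^-$ be its orthogonal complement. The group $A_i$ interchanges
at most one pair among the $m_i+1$ nodes. So $\dim H_i^+\ge2$ and
$\dim H_i^-\le1$. If $m_i=1$, put $H_i^+=0$ and $H_i^-=H_2(F_i)$.

The group $A(e')$ acts by scalars on each space
$\bigotimes_{i\in x'}H_i^\pm$. If such a space involves some $H_i^+$, its
dimension is zero or at least two. But $\rho_{e'}$ occurs exactly once in
$\Q[\Irr(e')]$, by Proposition \ref{p:list}. So its isotypic component is
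$\bigotimes_{i\in x'}H_i^-$, and the other isotypic components together
make up the sum of the remaining spaces.

Taking $x'=x$ gives (1), with $H_i^-=\Q\eps_i$ and $H_i^+=\eps_i^\perp$.
Letting $x'$ vary in \eqref{e:summand} gives (2).
\end{proof}

\begin{prop}\label{p:vanish}
Let $e\in\EP(\cO)\cap\fs$ with $\rho_e$ one-dimensional. If $\sigma\notin\cC$
and $c\in M_\sigma$, then
\begin{equation}\label{e:vanish}
\sum_{C\in\Irr(e)}\eps(C)\,c_e(C)=0 .
\end{equation}
If $K\cdot e$ is relevant, the element \eqref{e:def} therefore lies in $\cL$.
\end{prop}

\begin{proof}
The sheaf $\cA^\Sigma$ is semisimple. So by \eqref{e:restrict} and
Proposition \ref{p:slice}(2), the cycle $c|_\Sigma$ is a sum over $j$ of
classes coming from $\cA_j^+\boxtimes(\boxtimes_{l\ne j}\cA_l)$.

The inclusion $\cA_j^+\subset\cA_j$ is given by pushing forward cycles from
$F_j$. By the K\"unneth formula, a class coming from the $j$th term is a
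sum of product cycles $a\times b$. Here $a\in\eps_j^\perp$, and $b$ is a
cycle in $\prod_{l\ne j}\wt S_l$ lying over
$\{v\mid(e_j,v)\in\fs\}$. The coefficient of $C_j\times C'\in\Irr(e)$ in
$a\times b$ is $a(C_j)\,b(C')$. Since $\eps$ is a product and $a$ is
orthogonal to $\eps_j$, each such cycle contributes zero to
\eqref{e:vanish}. This proves the first assertion.

The group $A(e)$ acts transitively on the support of $\eps$, through an
abelian quotient. So all $A_K(e)$-orbits in the support have the same size
$n$. If $K\cdot e$ is relevant, the left side of \eqref{e:vanish} is thus
$n$ times the value of \eqref{e:def} on $c$. Now apply Proposition
\ref{p:small}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:main}.}
Equality \eqref{e:rank} was proved in Section \ref{s:rank}. To construct
the basis, we may assume that $\cO$ meets $\fs$, and we decompose
$(H,K,\cO)$ as in Lemma \ref{l:e8}. Then $M$ and its summands $M_\sigma$ are
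tensor products over the factors. A tensor product of saturated
sublattices is saturated, so Proposition \ref{p:small} shows that $\cL$ is
the tensor product of the lattices of the factors. The relevant orbits
are the products of relevant orbits, and \eqref{e:def} is multiplicative.
It therefore suffices to treat each factor, and to define $\pi(K\cdot e)$
in general as the tensor product.

Suppose $\cO$ has no component $E_8(a_6)$. Then every $\rho_e$ is
one-dimensional, and the elements \eqref{e:def} lie in $\cL$ by Proposition
\ref{p:vanish}. In the basis $\{m_Q\}$ of $M^*$ they are nonzero, have
coefficients $0$ and $\pm1$, and have pairwise disjoint supports. They are
therefore a basis of a saturated sublattice of $M^*$. By \eqref{e:rank}
this sublattice has the same rank as $\cL$, so it equals $\cL$.

In cases (R) and (C), let $\cL_0\subset\cL$ be spanned by the elements
\eqref{e:def}. We single out one orbit $Q$ in the support of each of them.
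Over a $K$-orbit in $\cO$ there is only one $Q$, and we take it. By Lemma
\ref{l:e8}, the only other element occurs in case (C), for $e=(e_1,-e_1)$
with $e_1\in D_7(a_1)$. There $\Irr(e)=\Irr(e_1)\times\Irr(e_1)$. We take
$Q(C\times C)$, where $C$ is either of the two components on which the
function $\eps$ for $e_1$ is nonzero. These two components are
interchanged by $A(e_1)$, so the orbit does not depend on $C$.

Let $\cL_1$ consist of the elements of $\cL$ that vanish on $[T_Q]$ for all
the chosen $Q$. Each generator of $\cL_0$ takes the value $\pm1$ on its own
$[T_Q]$ and vanishes on the others. Hence
\[
\cL=\cL_0\oplus\cL_1 .
\]
By \eqref{e:rank} and Lemma \ref{l:e8}, $\cL_1$ has rank one if there is a
relevant orbit $K\cdot e$ with components in $E_8(b_6)$, and is zero
otherwise. In the first case we define $\pi(K\cdot e)$ to be a generator of
$\cL_1$. This completes the construction of the basis.

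For $e\in\SP(\cO)$, the sum \eqref{e:def} has one term by Corollary
\ref{c:point}. Finally, suppose $Q$ lies over $K\cdot e$ with
$e\notin\SP(\cO)$. Let $\sigma$ be the Springer representation of
$(H\cdot e,1)$. Then $\sigma\notin\cC$ by Proposition \ref{p:list}. By
Proposition \ref{p:lead}, some $c\in M_\sigma$ has $c_e$ identically equal to
$1$, so $m_Q(c)=1$. By Proposition \ref{p:small}, $m_Q\notin\cL$. Thus
$\pi(Q)$ has a constituent that is not special unipotent.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{t:intro}.}
Take $H=G$ and $e\in\cO'$. By Corollary \ref{c:point}, $\Irr(e)$ is a single
point, and (b) follows from \eqref{e:bm}. For (a), apply \eqref{e:param} to
the diagonal subgroup of $G\times G$. Its orbits on $Y\times Y$ correspond
to the double cosets in $W_P\bs W/W_P$. If $w$ is the longest element of a
double coset, the corresponding orbit lies over the dense orbit in
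$G\cdot(\fn\cap\fn^w)$. The number of orbits lying over $\cO'$ is the number
of $A(e)$-orbits on $\Irr(e)\times\Irr(e)$, which is one.
\qed

\end{document}
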